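\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bt}{\bar\theta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{Uniform in Time Continuum Limits of Lazy Open Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the lazy discrete time quantum walk with dephasing is described by continuum equations with an error that does not grow in time. Janiurek and Kendon obtained master equations for this walk by expanding one step in the lattice spacing $\eps$, and the standard error estimates for such limits deteriorate as $\eps t$. For coin dephasing we show that their equation is accurate to $O(\eps)$ in trace norm for all time. This rate is optimal, and it becomes $O(\eps^2)$ after a half step coin rotation and a renormalisation of the dephasing rate. Both bounds hold in any dimension, for any coin generator that connects the internal states. For spatial dephasing we show that the first order equation is ballistic and eventually has the largest possible error. We replace it by a Dirac-type equation coupled to a linear Boltzmann equation, and prove that this system is accurate to $O(\eps)$ in total variation for all time. Part of its collision kernel comes from the edge of the Brillouin zone. The hydrodynamic limits of both models follow, with explicit coefficients: a mixture of Gaussians for coin dephasing, and a single Gaussian with a diffusion constant of order $1/\eps$ for spatial dephasing.
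\end{abstract}

\section{Introduction}

Discrete time quantum walks (DTQWs) are local unitary rules on a lattice whose long wavelength behaviour is governed by wave equations. The lazy walk has a rest state in addition to its two moving states, which gives it the velocity set of a one dimensional lattice Boltzmann scheme. Together with the known relation between walks and such schemes \citep{Succi2015}, this makes the lazy walk with decoherence a natural model in which to study how kinetic and hydrodynamic equations emerge.

\citet{JK2025} derived continuum master equations for the lazy walk with coin or spatial dephasing. They expanded a single step to first order in the lattice spacing $\eps$, compared the result with simulations, and left diffusion and hydrodynamic equations to future work. \citet{Arnault2020} had earlier obtained a Dirac Lindblad equation from two state walks with coin noise, also by a formal expansion. An expansion of one step does not say how long the resulting equation remains valid, and hydrodynamic behaviour concerns long times.

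Rigorous continuum limits are known for unitary walks on bounded time intervals. \citet{Arrighi2014} bound the error for Dirac walks by $C\eps t\|\psi\|_{H^2}$, and \citet{Maeda2020} include nonlinear walks. Probabilistic representations give convergence at fixed time for two state \citep{Fouque2025} and three state walks \citep{Vu2026}. General product formula bounds for Lindblad equations also grow with time \citep{Kliesch2011,Wang2026}. This growth can be removed when the dynamics mixes to a stationary state \citep{Szehr2013}, but a dephased walk on the line has neither a stationary state nor a spectral gap.

A separate line of work fixes the lattice and takes the time to infinity. It gives diffusion constants and limit laws for coin noise \citep{Brun2003,Ahlbrecht2011}, for repeated measurements \citep{Zhang2008,Chisaki2011,Kim2026}, and for lazy open walks \citep{Kemp2020}. These results describe rescaled asymptotic distributions. To our knowledge, no earlier result bounds the distance between a dephased walk and a continuum equation uniformly in time.

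In this paper we prove such bounds for both noise models. Theorem~\ref{thm:coin} shows that the coin dephasing equation of \citet{JK2025} has trace norm error $O(\eps)$ for all time, and that a small modification has error $O(\eps^2)$. It covers general coins in any dimension. For spatial dephasing their equation fails at long times, and Theorem~\ref{thm:space} gives a kinetic equation with error $O(\eps)$ for all time. Because the bounds are uniform, $\eps\to0$ and $t\to\infty$ can be taken together. Corollaries~\ref{cor:coin} and~\ref{cor:space} give the resulting transport laws.

Section~\ref{sec:model} defines the walk and the noise. Section~\ref{sec:limit} treats the unitary propagator, coin decoherence and spatial decoherence in turn. Section~\ref{sec:disc} discusses the results, and the transport coefficients are evaluated in Appendix~\ref{app}.

\section{Lazy Discrete Time Quantum Walks}\label{sec:model}

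The walker moves on $\eps\Z$ and has coin states $|L\rangle,|S\rangle,|R\rangle$ with velocities $v_L=-1$, $v_S=0$, $v_R=1$. We write $V=\diag(-1,0,1)$. One step is $\hat U=\hat S\hat C$, where
\begin{equation}
(\hat S\psi)_a(x)=\psi_a(x-\eps v_a),\qquad \hat C=e^{-i\theta G},\qquad G=\Id-|u\rangle\langle u|,
\end{equation}
and $|u\rangle=(1,1,1)^{\mathsf T}/\sqrt3$. This is the Grover type walk of \citet{JK2025}.

\subsection{Fourier Basis}

With $\tilde\psi(k)=\int e^{-ikx}\psi(x)\,dx$, a step is multiplication by $\tilde U(k)=e^{-i\eps kV}\hat C$. The same formulas define the walk on $L^2(\R;\Cx^3)$. The functions with momenta in $[-\pi/\eps,\pi/\eps]$ form an invariant copy of the lattice Hilbert space \citep{Arrighi2014}. A Schwartz function differs from the band limited interpolant of its lattice samples by less than any power of $\eps$. We will also use the elementary sampling inequalities
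\begin{equation}\label{eq:sample}
\eps\sum_{x\in\eps\Z}|g(x)|\le\|g\|_{L^1}+\eps\|g'\|_{L^1},\qquad
\|g\|_\eps:=\Big(\eps\sum_{x\in\eps\Z}|g(x)|^2\Big)^{1/2}\le\|g\|_{L^2}+\eps\|g'\|_{L^2}.
\end{equation}

\subsection{Gell Mann Representation}

Only three Gell Mann matrices are needed: $\lambda_1=|L\rangle\langle S|+\text{h.c.}$, $\lambda_4=|L\rangle\langle R|+\text{h.c.}$ and $\lambda_6=|S\rangle\langle R|+\text{h.c.}$ We set
\begin{equation}
\Gamma^0=\lambda_1+\lambda_4+\lambda_6,\qquad \Gamma^\pi=\lambda_4 .
\end{equation}
Since $G=(2\Id-\Gamma^0)/3$, we may drop a global phase and take
\begin{equation}
\hat C=e^{i\theta\Gamma^0/3}=\zeta_0\Id+\zeta_1\Gamma^0,\qquad
|\zeta_0|\le1,\quad\zeta_0=1+O(\theta^2),\quad\zeta_1=i\theta/3+O(\theta^2).
\end{equation}

\subsection{Decoherence Channels}

After each step a measurement is made with probability $\gamma$ and its outcome is discarded \citep{Kendon2003}. Let $\Pi$ delete the matrix elements between different coin states, let $Q=1-\Pi$, and let $\Pi_x$ delete those between different sites. The coin and spatial dephasing channels are
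\begin{equation}\label{eq:channels}
\Phi_c\rho=(1-\gamma+\gamma\Pi)(\hat U\rho\hat U^\dagger),\qquad
\Phi_x\rho=(1-\gamma+\gamma\Pi_x)(\hat U\rho\hat U^\dagger).
\end{equation}
Both are contractions in the trace norm $\|\cdot\|_1$.

\section{Uniform Continuum Limit of the Lazy Quantum Walk with Decoherence}\label{sec:limit}

\subsection{Scaling and Parameterisation}

We use the scaling of \citet{JK2025}. A step takes time $\eps$, and
\begin{equation}
\theta=\eps\bt,\qquad\gamma=\eps\bg,\qquad\mu=\bt/3,
\end{equation}
with $\bt,\bg>0$ fixed and $\eps$ sufficiently small. Positive constants $C$ and $c$ may change from line to line. They may depend on the fixed parameters and the initial state, but never on $\eps$ or on time. The symbol $\wp(t)$ stands for any bound of the form $C(1+t)^C$.

\subsection{Unitary Expansion and Effective Hamiltonians}

Two continuum Hamiltonians are associated with the walk,
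\begin{equation}
H^\alpha=-iV\partial_x-\mu\Gamma^\alpha,\qquad\alpha\in\{0,\pi\}.
\end{equation}
Up to a constant and the Fourier sign convention, $H^0$ is the Hamiltonian of \citet{JK2025}. The second describes the edge of the Brillouin zone, and is a form of fermion doubling \citep[see][]{Gupta2026}. To see this, put $\Xi=\diag(1,-1,1)$. Then $\tilde U(k+\pi/\eps)=-\Xi\tilde U(k)$ and $\Gamma^0+\Xi\Gamma^0\Xi=2\Gamma^\pi$. The commutator bound for products of unitary exponentials, applied to $\tilde U$ and to $(\Xi\tilde U)^2$, gives for $t=j\eps$
\begin{equation}\label{eq:trotter}
\big\|\tilde U(k)^j-e^{-itH^0(k)}\big\|+\big\|\tilde U(k+\pi/\eps)^j-(-\Xi)^je^{-itH^\pi(k)}\big\|\le C\eps(1+t)(1+|k|).
\end{equation}

A position measurement populates all momenta, so we also need the evolution from a single site. Define the matrices $U_j(y)$ by $(\hat U^j\psi)(x)=\sum_{y\in\eps\Z}U_j(y)\psi(x-y)$. By the Dyson series, $e^{-itH^\alpha}$ has kernel $\sum_a|a\rangle\langle a|\delta(y-v_at)+\phi^\alpha(t,y)$, where $\phi^\alpha=\sum_{m\ge1}\phi^\alpha_m$ and
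\begin{equation}\label{eq:dyson}
\phi_m^\alpha(t,y)=(i\mu)^m\!\!\sum_{a_0,\dots,a_m}\!\!|a_m\rangle\langle a_0|\prod_{l=1}^m\Gamma^\alpha_{a_la_{l-1}}\int_{\R_+^{m+1}}\!\delta\Big(t-\sum_ls_l\Big)\,\delta\Big(y-\sum_ls_lv_{a_l}\Big)\,ds .
\end{equation}
The next lemma is a three state analogue of the continuum limit of the Feynman checkerboard \citep[see][]{Skopenkov2022}. Its errors grow only polynomially in $t$, which will allow us to treat every $\bg>0$.

\begin{lemma}\label{lem:prop}
(a) The function $\phi^\alpha(t,\cdot)$ is supported in $[-t,t]$. Its supremum, its total variation, and its local Lipschitz constant as an $L^1$ valued function of $t$ are at most $\wp(t)$.

(b) For $t=j\eps>0$ and all $y\in\eps\Z$, $\;U_j(y)=\sum_a|a\rangle\langle a|\,1_{y=v_at}+O(\eps\wp(t))$.

(c) For $t=j\eps>0$,
\[
\eps\sum_{y\ne0,\pm t}\big|\eps^{-1}U_j(y)-\phi^0(t,y)-(-1)^{j+y/\eps}\phi^\pi(t,y)\big|^2\le\eps^2\wp(t).
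\]
\end{lemma}

\begin{proof}
Each $\phi_m^\alpha(t,y)=t^{m-1}\phi^\alpha_m(1,y/t)$ is a piecewise polynomial in $y$ supported in $[-t,t]$, and so has the properties in (a). In the Fourier transform of $\phi_3^\alpha$, integrate at fixed $s_0+s_1$ and $s_2+s_3$. Neighbouring velocities differ, so $|\tilde\phi_3^\alpha(t,k)|\le\wp(t)/(1+k^2)$. Hence $\phi_3^\alpha$ is bounded by $\wp(t)$ in $H^1$, and $\partial_t\phi^\alpha_3=-V\partial_y\phi_3^\alpha+i\mu\Gamma^\alpha\phi_2^\alpha$ is bounded by $\wp(t)$ in $L^2$. By unitarity the same two bounds hold for the remainder
\begin{equation}\label{eq:rem}
\sum_{m\ge4}\phi_m^\alpha(t)=i\mu\int_0^te^{-i(t-s)H^\alpha}\Gamma^\alpha\phi_3^\alpha(s)\,ds ,
\end{equation}
which is also supported in $[-t,t]$. This proves (a).

Expand $\hat U^j=(\zeta_0\hat S+\zeta_1\hat S\Gamma^0)^j$, and let $B^m_j$ be the kernel of the term with $m$ factors $\zeta_1$. The term $B_j^0$ is the ballistic term of (b) multiplied by $\zeta_0^j=1+O(\eps t)$. For $1\le m\le3$, a sequence $a_0,\dots,a_m$ with distinct neighbours contributes $\zeta_0^{j-m}\zeta_1^m|a_m\rangle\langle a_0|$ times the number of integer solutions of
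\[
\sum_ln_l=j,\qquad\sum_ln_lv_{a_l}=y/\eps,\qquad n_0\ge0,\quad n_1,\dots,n_m>0 .
\]
If the sequence contains $S$, solve the two equations for two neighbouring variables whose velocities differ by one. The solutions are automatically integers, and the other variables range over the integer points of a convex subset of $[0,j]^{m-1}$. The number of these points equals the volume up to $O(j^{m-2})$, with no error if $m=1$. The volume is $\eps^{1-m}$ times the integral in \eqref{eq:dyson}.

If the sequence contains only $L$ and $R$, the elimination has Jacobian two, and gives integers exactly when $j+y/\eps$ is even. The count then acquires the factor $1+(-1)^{j+y/\eps}$. These are the sequences that make up $\phi^\pi_m$, so
\begin{equation}\label{eq:born}
\eps^{-1}B_j^m(y)=\phi_m^0(t,y)+(-1)^{j+y/\eps}\phi^\pi_m(t,y)+O(\eps\wp(t)).
\end{equation}
There is one exception. The strict inequalities change the volume if an eliminated variable vanishes identically, which requires $y\in\{0,\pm t\}$ and that $m$ of the $m+1$ coin states coincide. Thus \eqref{eq:born} holds for all $y$ when $m=3$, and for $y\ne0,\pm t$ when $m=1,2$. At the excluded points the count is at most $(j+1)^{m-1}$, so $B_j^m=O(\eps\wp(t))$ there.

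The remaining terms sum to $\zeta_1\sum_{l<j}\hat U^{j-1-l}\hat S\Gamma^0B_l^3$. We insert \eqref{eq:born}, noting that $\hat U$ preserves $\|\cdot\|_\eps$ and that $(-1)^{y/\eps}$ shifts the momentum by $\pi/\eps$. By \eqref{eq:trotter}, $\eps^{-1}\sum_{m\ge4}B_j^m$ is approximated by
\[
i\mu\eps\sum_{l<j}e^{-i(t-l\eps)H^0}\Gamma^0\phi_3^0(l\eps)
+(-1)^{j+y/\eps}\,i\mu\eps\sum_{l<j}\Xi^{j-l}e^{-i(t-l\eps)H^\pi}\Gamma^0\phi_3^\pi(l\eps).
\]
The $L$ and $R$ rows of $\Gamma^0\phi_3^\pi$ are those of $\Gamma^\pi\phi_3^\pi$. Its $S$ row enters with alternating sign, so it contributes $O(\eps\wp(t))$ in $L^2$. What is left are Riemann sums for \eqref{eq:rem}. Apart from a factor $(-1)^{y/\eps}$, each error made after inserting \eqref{eq:born} has $L^2$ norm at most $\eps\wp(t)$ and $H^1$ norm at most $\wp(t)$. By \eqref{eq:sample} it is $O(\eps\wp(t))$ in $\|\cdot\|_\eps$. This proves (c), and (b) follows since $\sup_{\eps\Z}|g|\le\eps^{-1/2}\|g\|_\eps$.
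\end{proof}

\subsection{Including Decoherence}

Dephasing damps a density wave of small wavenumber $q$ at a rate of order $q^2$. Conservation laws force the discretisation error on that wave to be of order $q^2$ as well, so the error is damped as fast as it is produced. The following two lemmas make this precise. The first is in the spirit of the smooth perturbations of \citet{Kato1966}. The second is a quantitative form of the condition of \citet{Shizuta1985}; see \citet{CrinBarat2024} for related estimates on difference schemes.

Fix a Hilbert space and a unit vector $e$ with projector $P_e$. Put
\[
|X|_\beta^2=\beta^2\|P_eX\|^2+\|(1-P_e)X\|^2,\qquad\beta_q=\min(1,|q|).
\]
Let $\Omega_R$ be the set of $q\in\Cx^d$ at distance less than one from the real ball $|q|\le R$. We call an analytic family of operators $A(q)$ on $\Omega_R$ \emph{balanced} if
\[
A(0)e=A(0)^\dagger e=e,\qquad\langle e,\nabla A(0)e\rangle=0 .
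\]

\begin{lemma}\label{lem:stab}
Let $A$ and $A'$ be balanced, with $\|A\|\le C_0$ and $\|A'-A\|\le\delta$ on $\Omega_R$. Suppose that for some $\kappa\in(0,1]$, all real $|q|\le R$ and all $X$,
\begin{equation}\label{eq:diss}
\max\big(\|A(q)X\|^2,\|A(q)^\dagger X\|^2\big)\le\|X\|^2-\kappa|X|_{\beta_q}^2 .
\end{equation}
If $\delta\le c\kappa$, then for all real $|q|\le R$, all $m\ge1$ and every multi-index $\ell$,
\[
\big\|\partial_q^\ell\big(A'(q)^m-A(q)^m\big)\big\|\le C\,\frac\delta\kappa\Big(\frac{\sqrt m}\kappa\Big)^{|\ell|}e^{-\kappa m\beta_q^2/4}.
\]
Here $c$ and $C$ depend only on $C_0$, $d$ and $\ell$.
\end{lemma}

\begin{proof}
Fix $q$ and $m$, and set $\beta=\max(\beta_q,m^{-1/2})$. For unit vectors $X,Y$, equation \eqref{eq:diss} gives
\begin{equation}\label{eq:form}
|\langle Y,A(q)X\rangle|\le\tfrac12\big(\|A(q)X\|+\|A(q)^\dagger Y\|\big)\le1+\frac\kappa{2m}-\frac\kappa4\big(|X|_\beta^2+|Y|_\beta^2\big).
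\end{equation}
Any operator $E$ satisfies $|\langle Y,EX\rangle|\le[E]\,|X|_\beta|Y|_\beta$, where
\[
[E]=\|E\|+\beta^{-1}\big(\|Ee\|+\|E^\dagger e\|\big)+\beta^{-2}|\langle e,Ee\rangle| .
\]
Let $z\in\Cx^d$ with $|z|\le\beta/2$. Cauchy's estimates and the balance conditions give
\[
[A(q+z)-A(q)]\le C|z|/\beta,\qquad[(A'-A)(q+z)]\le C\delta .
\]
For the first we used that $\langle e,\nabla Ae\rangle=O(\beta)$ between $q$ and $q+z$. For the second, $(A'-A)P_e$ and $P_e(A'-A)$ vanish at the origin, and $P_e(A'-A)P_e$ vanishes there together with its gradient.

Consider $A_{z,w}=A(q+z)+w(A'-A)(q+z)$ for complex $|z|\le c\kappa\beta$ and $|w|\le c\kappa/\delta$. If $c$ is small, $[A_{z,w}-A(q)]\le\kappa/4$. Since $|X|_\beta,|Y|_\beta\ge\beta$, equation \eqref{eq:form} yields $\|A_{z,w}\|\le1+\kappa/2m-\kappa\beta^2/4$. Therefore $\|A_{z,w}^m\|\le2e^{-\kappa m\beta^2/4}$. The Schwarz lemma in $w$ bounds $A_{z,1}^m-A_{z,0}^m$ by $C\delta/\kappa$ times this quantity. Cauchy's estimate in $z$, on a ball of radius at least $c\kappa/\sqrt m$, gives the derivatives.
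\end{proof}

\begin{lemma}\label{lem:diss}
Let $L$ be a matrix and $Q$ an orthogonal projector with $L+L^\dagger\le-2gQ$, where $g>0$. Suppose that $B\ge1$, that $\|L\|\le B$, and that for all $X$
\[
\|LX\|\le B|X|_\beta,\qquad|X|_\beta\le B\max_{j=0,1,2}\|QL^jX\| .
\]
Then $\|e^{\tau L}X\|^2\le\|X\|^2-cgB^{-22}|X|_\beta^2$ for $\tau\ge1$, with an absolute constant $c$.
\end{lemma}

\begin{proof}
For $s_0\le1$ we have $\|X\|^2-\|e^{\tau L}X\|^2\ge2g\int_0^{s_0}\|Qe^{sL}X\|^2ds$. By the equivalence of norms on quadratic polynomials, the quadratic Taylor polynomial of $Qe^{sL}X$ has root mean square at least $c_1s_0^2|X|_\beta/B$ on $[0,s_0]$, with $0<c_1\le1$ absolute. The Taylor remainder is at most $s_0^3\|L^3X\|\le s_0^3B^3|X|_\beta$. Take $s_0=c_1/(2B^4)$.
\end{proof}

\subsection{Coin Decoherence}

Here the argument applies to a general walk on $L^2(\R^d;\Cx^{N_c})$, with
\[
\tilde U(k)=e^{-i\eps k\cdot V}e^{-i\eps M},\qquad V=\diag(v_1,\dots,v_{N_c}),\qquad H(k)=k\cdot V+M .
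\]
We assume that the differences of the velocities $v_a\in\R^d$ span $\R^d$, that $M$ is Hermitian, and that the graph with an edge wherever $M_{ab}\ne0$ is connected. Integer velocities give lattice walks, and the lazy walk is the case $M=-\mu\Gamma^0$. The channel $\Phi_c$ is defined by \eqref{eq:channels}, and the master equation of \citet{JK2025} becomes
\begin{equation}\label{eq:lind}
\partial_t\rho=\mathcal L_{\bg}\rho=-i[H,\rho]-\bg\,Q\rho .
\end{equation}
We also define a half step rotation and a renormalised rate,
\[
\mathcal C\rho=e^{-i\eps M/2}\rho\,e^{i\eps M/2},\qquad\bg_\eps=-\eps^{-1}\log(1-\eps\bg).
\]
The rotation does not change the position distribution. It turns the walk into a symmetric splitting \citep{Strang1968}, as is done for lattice Boltzmann schemes \citep{Dellar2013}.

\begin{theorem}\label{thm:coin}
Let $\rho=|\psi\rangle\langle\psi|$ with $\psi$ a Schwartz function. Then
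\begin{align}
\sup_{n\ge0}\big\|\Phi_c^n\rho-e^{n\eps\mathcal L_{\bg}}\rho\big\|_1&\le C\eps,\label{eq:first}\\
\sup_{n\ge0}\big\|\mathcal C\Phi_c^n\rho-e^{n\eps\mathcal L_{\bg_\eps}}\mathcal C\rho\big\|_1&\le C\eps^2 .\label{eq:second}
\end{align}
The rate in \eqref{eq:first} cannot be improved. For an arbitrary density operator $\rho$, both suprema tend to zero as $\eps\to0$.
\end{theorem}

\begin{proof}
Subtracting the mean velocity translates both evolutions equally, so we assume $\sum_av_a=0$. We prove the two bounds together. For order $r=1$ we compare $\Psi=\Phi_c$ with $\mathcal L=\mathcal L_{\bg}$. For $r=2$ we compare $\Psi=\mathcal C\Phi_c\mathcal C^{-1}$ with $\mathcal L=\mathcal L_{\bg_\eps}$. It suffices to show that if $\tilde\psi$ and $\tilde\varphi$ are smooth and supported in $|k|\le K$, with $K\ge1$, then
\begin{equation}\label{eq:band}
\sup_n\big\|(\Psi^n-e^{n\eps\mathcal L})|\psi\rangle\langle\varphi|\big\|_1\le C\eps^rK^C\|\tilde\psi\|_{C^{2d}}\|\tilde\varphi\|_{C^{2d}},
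\end{equation}
with $C$ independent of $K$, $\psi$ and $\varphi$. Indeed, the norms of the smooth dyadic pieces of a Schwartz function decay faster than any power of $K$, so \eqref{eq:band} can be summed. The last claim of the theorem then follows by density and contractivity. Contractivity also gives \eqref{eq:band} whenever $\eps K^{69}\ge c$, so we assume that $\eps K^{69}$ is small.

\emph{Reduction to matrices.} Both evolutions act separately on each coin matrix $X=\rho(k+q,k)$ of the momentum kernel, where $|k|\le K$ and $|q|\le2K$. We fix $k$, use the Hilbert--Schmidt norm, and take $e=\Id/\sqrt{N_c}$. The generator is $L=L_1+L_2$, with
\[
L_1X=-i(k+q)\cdot V\,X+iX\,k\cdot V-gQX,\qquad L_2X=-i[M,X],
\]
and $g=\bg$ or $\bg_\eps$. Dephasing commutes with the shift, so with $g=\bg_\eps$ we have exactly
\[
\Phi_c=e^{\eps L_1}e^{\eps L_2},\qquad\mathcal C\Phi_c\mathcal C^{-1}=e^{\eps L_2/2}e^{\eps L_1}e^{\eps L_2/2}.
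\]
Taylor expansion gives $\|\Psi-e^{\eps L}\|\le C(\eps K)^{r+1}$ for $q\in\Omega_{2K}$, where every factor has norm at most $e^{C\eps}$. Let $n_1=\lceil1/\eps\rceil$, $A=e^{n_1\eps L}$ and $A'=\Psi^{n_1}$. Then $\|A\|\le C$ and $\|A'-A\|\le\delta=C\eps^rK^{r+1}$. At $q=0$ each factor and its adjoint fix $e$, and $\langle e,\nabla_qL_1e\rangle=-i\Tr V/N_c=0$. Both families are therefore balanced.

\emph{Dissipation.} For real $q$ we have $L+L^\dagger=-2gQ$, $\|L\|\le CK$ and $L\Id=-iq\cdot V$. Hence $\|LX\|\le CK|X|_{\beta_q}$. If $Y$ is diagonal and traceless, connectedness gives $\|QLY\|=\|[M,Y]\|\ge c\|Y\|$. Write $X=QX+Y+x\Id$ with such a $Y$, and let $y_j=\|QL^jX\|$. Since $QL\Id=0$ and $\|QL^2\Id\|=\|[M,q\cdot V]\|\ge c|q|$,
\[
c\|Y\|\le y_1+CKy_0,\qquad c|q||x|\le y_2+CK^2(y_0+\|Y\|).
\]
So Lemma~\ref{lem:diss} applies with $B=CK^3$. It also applies to $L^\dagger$, which has the same form with $(V,M)$ replaced by $(-V,-M)$. Thus \eqref{eq:diss} holds with $\kappa=cK^{-66}$, and the hypotheses of Lemma~\ref{lem:stab} are met.

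\emph{Trace norm.} For $m\ge1$ let $T=(\Psi^{mn_1}-e^{mn_1\eps\mathcal L})|\psi\rangle\langle\varphi|$. Let $\chi$ project onto momenta $|k|\le K$, and let $\omega$ be multiplication by $(1+|x|^2/m)^d$. Then
\[
\|T\|_1=\|\chi\omega^{-1}\omega T\|_1\le\|\chi\omega^{-1}\|_{\rm HS}\|\omega T\|_{\rm HS}\le CK^{d/2}m^{d/4}\|\omega T\|_{\rm HS}.
\]
On the kernel $T(k+q,k)$, the weight $\omega$ acts as $(1-\Delta_q/m)^d$. By Lemma~\ref{lem:stab}, the kernel of $\omega T$ is bounded by
\[
C\eps^rK^Ce^{-\kappa m\beta_q^2/4}\|\tilde\psi\|_{C^{2d}}\|\tilde\varphi\|_{C^{2d}} .
\]
As $\beta_q\ge|q|/2K$, the exponential has $L^2$ norm at most $CK^Cm^{-d/4}$ on the support. The powers of $m$ cancel, which proves \eqref{eq:band} when $n$ is a multiple of $n_1$. On trace class operators with momenta at most $K$, the generators have norm at most $CK$. The remaining steps, fewer than $n_1$, therefore add at most $Cn_1(\eps K)^{r+1}\|\psi\|\|\varphi\|$. This completes \eqref{eq:band}.

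\emph{Optimality.} For each $(k,q)$ we have $\Phi_c=e^{\eps L}+\eps^2E+O(\eps^3)$, with $g=\bg$ and $E=\frac12([L_1,L_2]-\bg^2Q)$. This map has nonzero trace. At fixed $t=n\eps$, the error divided by $\eps$ tends to $\int_0^te^{(t-s)L}Ee^{sL}ds$, locally uniformly in $(k,q)$. For small $t$ this limit does not vanish on some pure coin state at $k=q=0$. A Gaussian packet with that coin state has error at least $c\eps$ in Hilbert--Schmidt norm, and hence in trace norm.
\end{proof}

The long time behaviour of the walk can now be read from the continuum equation. Let $X_t$ denote the measured position of the walker at time $t=n\eps$.

\begin{corollary}\label{cor:coin}
Consider the lazy walk with coin dephasing and a normalised Schwartz initial state. As $\eps\to0$ and $t\to\infty$, at any relative rate,
\begin{equation}\label{eq:D}
\mathbb E\,e^{-isX_t/\sqrt t}\to\int e^{-D(k)s^2}|\tilde\psi(k)|^2\frac{dk}{2\pi},\qquad
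D(k)=\frac1{3\bg}+\frac{(\bg^2+k^2)(\bg^2+4k^2)}{\bt^2\,\bg\,(\bg^2+2k^2)} .
\end{equation}
\end{corollary}

\begin{proof}
The characteristic function is $\int\Tr\rho_t(k+q,k)\,dk/2\pi$ with $q=s/\sqrt t$. On the lattice there is also a term from the zone boundary, which vanishes in the limit because the momentum distribution is conserved. By Theorem~\ref{thm:coin} we may take $\rho_t$ to solve \eqref{eq:lind}. By \eqref{eq:diss}, at $q=0$ the matrix $L$ has a simple eigenvalue zero, and its other eigenvalues have negative real part. Perturbation theory moves the zero eigenvalue to $-D(k)q^2+O(q^3)$, where $D(k)=\frac13\Tr[V(-L|_{q=0})^{-1}V]$. Dominated convergence gives the limit, and $D(k)$ is evaluated in Appendix~\ref{app}.
\end{proof}

Physically, coin dephasing conserves momentum, and each momentum component obeys its own heat equation. Since $D$ is not constant, the limit is a mixture of Gaussians and is not itself Gaussian. \citet{Ahlbrecht2011} found this mechanism for walks with random coins on a fixed lattice.

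\subsection{Spatial Decoherence}

We return to the lazy walk on $\eps\Z$. Let $\psi\in H^1(\R;\Cx^3)$ have unit $L^2$ norm. The walk starts with amplitudes $\sqrt\eps\,\psi(x)$, whose norm is $1+O(\eps)$, and $P_n(x,a)$ is the probability of site $x$ and coin state $a$ after $n$ applications of $\Phi_x$.

The continuum description has a coherent part, which has not yet been measured, and classical densities $f_L,f_S,f_R$. Define the collision kernel and rates
\begin{equation}\label{eq:nu}
\nu_{ba}(y)=\bg^2\int_0^\infty e^{-\bg t}\big(|\phi^0_{ba}|^2+|\phi^\pi_{ba}|^2\big)(t,y+v_at)\,dt,\qquad w_{ba}=\int\nu_{ba}(y)\,dy .
\end{equation}
They do not depend on $\eps$, and by Lemma~\ref{lem:prop}(a) the kernel decays exponentially. The continuum equations are $\psi(t)=e^{-itH^0}\psi$ and
\begin{equation}\label{eq:kin}
\partial_tf_b+v_b\partial_xf_b=\bg e^{-\bg t}|\psi_b(t,x)|^2+\eps(\cW f)_b,\qquad
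(\cW f)_b=\sum_a\big(\nu_{ba}*f_a-w_{ab}f_b\big),
\end{equation}
with $f(0)=0$. At rate $\eps\nu_{ba}(y)\,dy$, a particle in state $a$ is displaced by $y$ and continues in state $b$.

\begin{theorem}\label{thm:space}
With $t=n\eps$,
\begin{equation}
\sup_{n\ge0}\ \sum_{x\in\eps\Z}\sum_a\Big|P_n(x,a)-\eps\big(e^{-\bg t}|\psi_a(t,x)|^2+f_a(t,x)\big)\Big|\le C\eps .
\end{equation}
\end{theorem}

We first record some properties of the rates. Let $W$ be the Fourier symbol of $\cW$ at zero wavenumber. The matrices $H^\alpha(k)$ are symmetric, so $w_{ab}=w_{ba}$, and the rows and columns of $W$ sum to zero. The first Dyson term shows that $w_{ba}>0$ for $b\ne a$. The model is invariant under the reflection $x\to-x$, $L\leftrightarrow R$. Hence $(-1,0,1)^{\mathsf T}$ is an eigenvector of $W$ with eigenvalue $-\Lambda$, where $\Lambda=w_{LS}+2w_{LR}$. We write $\cA=-V\partial_x+\eps\cW$ for the generator of \eqref{eq:kin}. The proof of the theorem occupies the next three subsections.

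\subsubsection{Renewal Equation}

Run the walk on every translate of the lattice, and let $F_n(x)=\eps^{-1}\rho_n(x,x)$ be the on site coin matrix, now defined for all real $x$. Conditioning on the last measurement, as in \citet{Zhang2008}, gives the exact relation
\begin{equation}\label{eq:renew}
F_{n+1}=\sigma_{n+1}+\sum_{j=1}^np_j\cK_jF_{n+1-j},
\end{equation}
where $p_j=\gamma(1-\gamma)^{j-1}$ and
\[
\sigma_n(x)=(1-\gamma)^{n-1}(\hat U^n\psi)(x)(\hat U^n\psi)(x)^\dagger,\qquad
(\cK_jF)(x)=\sum_yU_j(y)F(x-y)U_j(y)^\dagger .
\]
We use the norms $\|F\|=\int e^{\eta x}\|F(x)\|_1dx$ and $\|F\|_{(1)}=\|F\|+\|\partial_xF\|$, with $|\eta|\le\eps$. The weight is needed only to reach complex wavenumbers later. Since $\sum_yU_j(y)^\dagger U_j(y)=\Id$, we have $\|\cK_j\|\le e^{|\eta|j\eps}$. The semigroup $e^{t\cA}$ preserves positivity and mass, and $\|e^{t\cA}\|\le e^{C|\eta|t}$.

Identify $f$ with a diagonal matrix, and let $(Zf)_a(x)=f_a(x-\eps v_a)$. We claim that, with $t=j\eps$,
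\begin{align}
\|\cK_j-Z^j\Pi\|&\le\eps\wp(t)e^{\eps t},\label{eq:E1}\\
\Big\|\gamma\sum_{j\ge1}p_j(\Pi\cK_jZ^{-j}-1)f-\eps^2\cW f\Big\|&\le C\eps^3\|f\|_{(1)} .\label{eq:E2}
\end{align}
For \eqref{eq:E1}, insert Lemma~\ref{lem:prop}(b). The ballistic terms lie at three distinct sites and give $Z^j\Pi$. The cross terms occur at these three sites, and the terms quadratic in the error occur at no more than $2j+1$ sites.

For \eqref{eq:E2}, conservation of probability gives
\[
(\Pi\cK_jZ^{-j}-1)f=\sum_{a,b,y}|U_j(y)_{ba}|^2\Big(f_a(\cdot-y+v_at)\,|b\rangle\langle b|-f_a\,|a\rangle\langle a|\Big).
\]
The bracket vanishes when $b=a$ and $y=v_at$. By Lemma~\ref{lem:prop}(b), the other terms with $y\in\{0,\pm t\}$ are of order $\eps^2$. By Lemma~\ref{lem:prop}(c) and the Cauchy--Schwarz inequality, the remaining weights may be replaced by $\eps^2|\phi_{ba}^0+(-1)^{j+y/\eps}\phi_{ba}^\pi|^2$. The cross term is an alternating sum of a function of $y$ with bounded variation. The two squares give Riemann sums for $\eps\int dy\,(|\phi_{ba}^0|^2+|\phi_{ba}^\pi|^2)(\cdots)$. Each of these steps has error at most $\eps^2\wp(t)e^{2\eps t}\|f\|_{(1)}$. Finally, the Lipschitz bound in Lemma~\ref{lem:prop}(a) lets us replace $\sum_jp_j$ by $\int\bg e^{-\bg t}dt$ with error $C\eps^2\|f\|_{(1)}$. Multiplying by $\gamma$ gives \eqref{eq:E2}.

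\subsubsection{Times of Order $1/\eps$}

We now remove the memory from \eqref{eq:renew}, following the general pattern of a weak coupling limit \citep{Davies1974}. A \emph{history} is a sequence $h=(h^1,h^2,\dots)$ of matrix valued functions, with norm $\|h\|^2=\sum_jp_j\|h^j\|^2$. Define
\begin{align*}
\cT h&=\Big(\sum_jp_j\cK_jh^j,\,h^1,h^2,\dots\Big),&\cR h&=\sum_jp_j(\cK_j-Z^j\Pi)h^j,\\
Jf&=(f,Z^{-1}f,Z^{-2}f,\dots),&J^\sharp h&=\sum_jp_jZ^{j-1}\Pi h^j .
\end{align*}
Then $J$ and $J^\sharp$ are bounded and $J^\sharp J=1$. The Cauchy--Schwarz inequality and \eqref{eq:E1} give $\|\cT\|\le1+C\eps|\eta|$ and $\|\cR\|\le C\eps$. For $\eta=0$, the maps $\cT$, $J$ and $J^\sharp$ are contractions. All of them commute with $\partial_x$. Equation \eqref{eq:renew} says that $h_n=(F_n,\dots,F_1,0,\dots)$ solves
\begin{equation}\label{eq:hist}
h_{n+1}=\cT h_n+(\sigma_{n+1},0,0,\dots),
\end{equation}
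with $h_0=0$. Let $N=\lceil\eps^{-2}\rceil$.

\begin{lemma}\label{lem:block}
Let $h_n$ solve \eqref{eq:hist} for any data with $\|h_0\|_{(1)}\le1$ and $\|\sigma_n\|_{(1)}\le(1-\gamma)^{n-1}$, and put $f_n=J^\sharp h_n$. For $n\le2N$ we have $\|h_n\|_{(1)}\le C$ and
\[
\|h_n-Jf_n\|\le C(\eps+e^{-\gamma n/4}),\qquad
\Big\|f_n-e^{n\eps\cA}f_0-\gamma\sum_{m=1}^ne^{(n-m)\eps\cA}\Pi\sigma_m\Big\|\le C\eps .
\]
If $\eta=0$, the bound $\|h_n\|_{(1)}\le C$ holds for all $n$.
\end{lemma}

\begin{proof}
The first entry of a history has weight $\gamma$, so
\[
\|h_{n+1}\|^2\le\big(1+C\eps|\eta|+C\gamma(1-\gamma)^n\big)\|h_n\|^2+C\gamma(1-\gamma)^n .
\]
The same holds for $\partial_xh_n$, which gives the bounds on $\|h_n\|_{(1)}$.

Put $E_n=\cR h_n+\sigma_{n+1}$ and $d_n=h_n-Jf_n$. Directly from the definitions,
\begin{equation}\label{eq:rec}
h_{n+1}^1=Zf_n+E_n,\qquad f_{n+1}=Zf_n+\gamma\Pi E_n,\qquad d_{n+1}=(E_n,d_n^1,d_n^2,\dots)-\gamma J\Pi E_n .
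\end{equation}
Using $(x+y)^2\le(1+\gamma/2)x^2+(1+2/\gamma)y^2$ in the last equation,
\[
\|d_{n+1}\|^2\le(1-\gamma/2)\|d_n\|^2+C\gamma\|E_n\|^2 .
\]
As $\|E_n\|\le C\eps+(1-\gamma)^n$, the bound on $d_n$ follows. The second equation in \eqref{eq:rec} reads
\[
f_{n+1}=(Z+\gamma\Pi\cR J)f_n+\gamma\Pi\cR d_n+\gamma\Pi\sigma_{n+1}.
\]
By \eqref{eq:E2} and Duhamel's formula, both $(Z+\gamma\Pi\cR J)f$ and $e^{\eps\cA}f$ equal $Zf+\eps^2\cW Zf$ up to $C\eps^3\|f\|_{(1)}$. The accumulated error is therefore at most $C\sum_{n<2N}(\eps^3+\eps^2\|d_n\|)\le C\eps$.
\end{proof}

Setting $\sigma_n=0$ and $\tau=N\eps$ in the lemma, we obtain
\begin{equation}\label{eq:block}
\|(\cT^N-Je^{\tau\cA}J^\sharp)h\|\le C\eps\|h\|_{(1)} .
\end{equation}

\subsubsection{Extension to All Times}

We show that the errors \eqref{eq:block} do not accumulate. For $\eta=0$,
\begin{equation}\label{eq:unif}
\sup_{m\ge0}\big\|(J^\sharp\cT^{mN}J-e^{m\tau\cA})f\big\|\le C\eps\|f\|_{(1)} .
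\end{equation}
Using smooth Fourier cutoffs, which are uniformly bounded on $L^1$, we split $f$ into three parts with wavenumbers in
\[
|q|\ge c_*/2\eps,\qquad R\eps\le|q|\le c_*/\eps,\qquad|q|\le2R\eps .
\]
The large constant $R$ and the small constant $c_*$ are fixed below. We use two standard inequalities in $L^1$. If $\tilde g$ vanishes for $|q|>q_0$ then $\|g'\|\le Cq_0\|g\|$ (Bernstein). If it vanishes for $|q|<q_0$ then $g$ has a primitive of norm at most $C\|g\|/q_0$ (Bohr).

\emph{High wavenumbers.} By Bohr's inequality this part has norm at most $C\eps\|f'\|$, and both evolutions are contractions.

\emph{Intermediate wavenumbers.} Let $\cA_0$ be $\cA$ without the gain terms $\eps\nu_{ba}*$ for $b\ne a$. Then $\|e^{\tau\cA_0}\|\le e^{-w}$, where $w=\min_a\sum_{b\ne a}w_{ba}>0$. Let $\mathcal G$ have zero diagonal and off diagonal entries $(v_b-v_a)^{-1}\nu_{ba}*$. Then
\[
\partial_x(\cA-\cA_0)=-\eps(\cA\mathcal G-\mathcal G\cA_0)+O(\eps^2).
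\]
In Duhamel's formula the first term on the right gives a total time derivative, so
\[
\partial_x(e^{\tau\cA}-e^{\tau\cA_0})=\eps(\mathcal Ge^{\tau\cA_0}-e^{\tau\cA}\mathcal G)+O(\eps^2\tau)=O(\eps).
\]
By Bohr's inequality, $e^{\tau\cA}$ has norm at most $e^{-w}+C/R$ on this band. By \eqref{eq:block} and Bernstein's inequality, $\cT^N$ has norm at most $e^{-w}+C/R+C(\eps+c_*)$ on it. Choose $R$ and $c_*$ so that both are at most some $\vartheta<1$. Telescoping with \eqref{eq:block} then bounds the error by $Cm\vartheta^{m-1}\eps\|f\|_{(1)}\le C\eps\|f\|_{(1)}$.

\emph{Low wavenumbers.} Let $J_0f=(f,f,\dots)$ and $J_0^\dagger h=\sum_jp_j\Pi h^j$. Since $\|(Z^{\pm j}-1)f\|\le j\eps\|f'\|$, Bernstein's inequality lets us replace $J,J^\sharp$ by $J_0,J_0^\dagger$ in \eqref{eq:unif} with error $C\eps\|f\|$.

Put $q=\eps s$. The symbol $\cT(q)$ acts on sequences of $3\times3$ matrices. We give these the inner product $\sum_jp_j\Tr[(h^j)^\dagger g^j]$ and take $e=J_0\Id/\sqrt3$. For $s\in\Omega_{4R}$ the symbol is analytic. Apply \eqref{eq:block} with $\eta=\operatorname{Im}q$ to a fixed sequence of matrices multiplied by $e^{iqx}$ and by a fixed bump function. Taking the Fourier transform at $q$ shows that the symbols in \eqref{eq:block} differ by $O(\eps)$. Moreover $J(q)=J_0+O(\eps)$, $J^\sharp(q)=J_0^\dagger+O(\eps)$ and $\tau\cA(q)=-isV+W+O(\eps)$. Thus on $\Omega_{4R}$
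\begin{equation}\label{eq:symbols}
\cT(\eps s)^N=J_0e^{-isV+W}J_0^\dagger+O(\eps),\qquad e^{\tau\cA(\eps s)}=e^{-isV+W}+O(\eps).
\end{equation}

All four families are balanced, with $e=|u\rangle$ for the second pair. Indeed, $\cK_j(0)$ is unital and trace preserving, $W$ has zero row and column sums, and reflection symmetry makes the diagonal element at $e$ an even function of $s$. Lemma~\ref{lem:diss} applies to $L=\mp isV+W$ with the projector $1-|u\rangle\langle u|$, because $W$ is negative definite on its range and $V|u\rangle$ is a nonzero vector in that range. This gives \eqref{eq:diss} for $e^{-isV+W}$, with $\kappa$ independent of $\eps$. Since $J_0$ is an isometry, \eqref{eq:diss} also holds for $J_0e^{-isV+W}J_0^\dagger$.

Apply Lemma~\ref{lem:stab} to both relations in \eqref{eq:symbols}. The matrix $g_m(s)=J_0^\dagger\cT(\eps s)^{mN}J_0-e^{m\tau\cA(\eps s)}$ then satisfies
\[
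|g_m(s)|+m^{-1/2}|g_m'(s)|\le C\eps e^{-cms^2},\qquad|s|\le4R .
\]
After a smooth cutoff equal to one for $|s|\le2R$, we have $\|g_m\|_{L^2}\le C\eps m^{-1/4}$ and $\|g_m'\|_{L^2}\le C\eps m^{1/4}$. The Carlson--Beurling inequality \citep{Brenner1975} bounds the norm of a Fourier multiplier $g$ on $L^1(\R)$ by $C\|g\|_{L^2}^{1/2}\|g'\|_{L^2}^{1/2}$, which here is $C\eps$. The multiplier norm is unchanged by the dilation $q=\eps s$. This proves \eqref{eq:unif}.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Take $\eta=0$ and $h_0=0$. Since $\hat U$ preserves the $H^1$ norm, Lemma~\ref{lem:block} applies to the walk up to a constant factor. By \eqref{eq:trotter}, $\Pi\sigma_m$ differs from $(e^{-\bg s}|\psi_a(s)|^2)_a$, with $s=m\eps$, by at most $C\eps(1+s)e^{-\bg s}$. The sum in Lemma~\ref{lem:block} is thus, up to $O(\eps)$, a Riemann sum for
\begin{equation}\label{eq:duh}
f(t)=\int_0^te^{(t-s)\cA}\,\bg e^{-\bg s}\big(|\psi_a(s)|^2\big)_a\,ds .
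\end{equation}
The $s$ derivative of the integrand is $O(e^{-\bg s})$ in $L^1$. Hence $f_n=f(n\eps)+O(\eps)$ for $n\le2N$. Equation \eqref{eq:duh} also shows that $\|f(t)\|_{(1)}\le C$ for all $t$.

For larger $n$, write $n=mN+n_0$ with $N\le n_0<2N$. Then $h_{n_0}=Jf(n_0\eps)+O(\eps)$. The sources after step $N$ are exponentially small in $1/\eps$, both in \eqref{eq:hist} and in \eqref{eq:duh}. By \eqref{eq:unif},
\[
f_n=J^\sharp\cT^{mN}Jf(n_0\eps)+O(\eps)=e^{m\tau\cA}f(n_0\eps)+O(\eps)=f(n\eps)+O(\eps).
\]
The first equation in \eqref{eq:rec} gives $\Pi F_{n+1}=Zf_n+\Pi\sigma_{n+1}+O(\eps)$, and $Zf(t)=f(t+\eps)+O(\eps)$. Therefore $(F_n)_{aa}-e^{-\bg t}|\psi_a|^2-f_a$ is $O(\eps)$ in $L^1(\R)$, uniformly in $n$. Its spatial derivative is uniformly bounded in $L^1$, so \eqref{eq:sample} gives the lattice sum.
\end{proof}

\subsubsection{Transport Regimes}

\begin{corollary}\label{cor:space}
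Let $\pi_a=\int_0^\infty\bg e^{-\bg t}\|\psi_a(t)\|_{L^2}^2dt$. With spatial dephasing, the following limits hold in distribution as $\eps\to0$ and $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\eps t\to0$, then $X_t/t$ converges to a variable equal to $v_a$ with probability $\pi_a$.
\item[(ii)] If $\eps t\to T\in(0,\infty)$, then $\eps X_t$ converges to $\int_0^Tv_{a(s)}ds$, where $a(s)$ is the Markov chain with generator $W$ and initial law $(\pi_a)$.
\item[(iii)] If $\eps t\to\infty$, then $X_t/\sqrt{2D_xt}$ converges to a standard Gaussian, where $D_x=2/(3\eps\Lambda)$.
\end{enumerate}
With $\xi=k^2+3\mu^2$, the relaxation rate is
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{3\bg\mu^2}{\pi}\int_\R\frac{(\bg^2+\xi)(\bg^2+2\xi)-18\mu^4}{(\bg^2+\xi)^2(\bg^2+4\xi)-108\mu^6}\,dk+\frac{\bg\mu^2}{\sqrt{\bg^2+4\mu^2}} .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:space} it is enough to take the Fourier transform of \eqref{eq:duh}. In each regime the wavenumber $q$ tends to zero, so the characteristic function is the sum of the entries of $e^{t(-iqV+\eps\cW(q))}(\pi_a)_a$, up to $o(1)$. The choices $q=s/t$ and $q=\eps s$ give (i) and (ii). The leading eigenvalue of $-izV+\cW(\eps z)$ is simple for small $z$, and even by reflection symmetry. It equals $-(2/(3\Lambda)+O(\eps))z^2+O(z^4)$, uniformly in $\eps$. Taking $z=s/\sqrt{\eps t}$ gives (iii). Equation \eqref{eq:Lambda} is derived in Appendix~\ref{app}.
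\end{proof}

The spatial dephasing equation of \citet{JK2025} is $\partial_t\rho=-i[H^0,\rho]-\bg(\rho-\Pi_x\rho)$, where $\Pi_x$ keeps the values of the kernel on $x=x'$. In the continuum this diagonal has measure zero, so the equation must be read pointwise, along characteristics, if it is to conserve probability. The characteristics of the elements with $a\ne b$ cross the diagonal at a single instant, while those with $a=b$ run parallel to it. The solution is therefore
\[
\rho(t,x,x')=e^{-\bg t}\psi(t,x)\psi(t,x')^\dagger+1_{x=x'}\diag f^0(t,x),
\]
where $f^0$ solves \eqref{eq:kin} without the collision term.

Theorem~\ref{thm:space} and Duhamel's formula show that this solution gives the probabilities $P_n$ to within $C\eps(1+t)$. However, its mass stays near the three rays $x=0,\pm t$ for all time. In regime (iii) the walk gives vanishing probability to any neighbourhood of these rays of fixed width. The total variation distance between the walk and the first order equation thus tends to one when $\eps\to0$ and $\eps t\to\infty$.

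\section{Discussion and Conclusion}\label{sec:disc}

We have obtained continuum equations for the lazy open quantum walk that remain accurate from the initial coherent motion to the final diffusive regime. For coin dephasing the equation is that of \citet{JK2025}, and the lattice spacing needed for a given accuracy does not depend on the duration. By \eqref{eq:second}, a walk reproduces the Lindblad evolution of a Schwartz state to time $t$, with trace norm error $\delta$, in $O(t/\sqrt\delta)$ steps. The usual second order error bound $C\eps^2t$ requires $O(t^{3/2}/\sqrt\delta)$ steps.

Spatial dephasing acts differently in this scaling. A position measurement spreads the momentum over a zone of width $2\pi/\eps$, while the coin mixes the channels effectively only in windows of width $O(1)$ around $k=0$ and $k=\pi/\eps$. A measured walker therefore keeps its velocity for a time of order $1/\eps$. Its state quickly becomes classical, but diffusion sets in much later than under coin dephasing. This does not conflict with the rapid approach to a Gaussian in the simulations of \citet{JK2025}, which use coin angles of order one per step.

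The window at the zone edge gives the last term of \eqref{eq:Lambda}. When $\bt\ll\bg$ the two terms are asymptotic to $2\mu^2$ and $\mu^2$. A third of the relaxation rate then comes from $H^\pi$, which does not appear in an expansion about zero momentum.

Some questions remain open. Our constants are not optimised, and the proofs give no uniformity as $\bg\to0$ or $\bt\to0$. Theorem~\ref{thm:space} is restricted to one dimension, since in higher dimensions the resonant momenta form hypersurfaces. The equations obtained here are also linear, so nonlinear fluid equations would require further ingredients.

\appendix
\section{Transport Coefficients}\label{app}

\paragraph{Coin dephasing.} Label $L,S,R$ by $1,2,3$. We have $D(k)=(X_{33}-X_{11})/3$, where $X$ is a Hermitian solution of $i[H^0(k),X]+\bg QX=V$. With $s_a=\sum_bX_{ab}$, one has $[\Gamma^0,X]_{ab}=\bar s_b-s_a$. The diagonal equations give $\operatorname{Im}s_a=-v_a/2\mu$. Put $r_1=\mu\operatorname{Re}(s_2-s_1)$ and $r_2=\mu\operatorname{Re}(s_3-s_2)$. The other equations become
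\[
X_{12}=\frac{ir_1+\frac12}{\bg-ik},\qquad X_{23}=\frac{ir_2-\frac12}{\bg-ik},\qquad X_{13}=\frac{i(r_1+r_2)}{\bg-2ik}.
\]
The condition $\operatorname{Im}s_2=0$ gives $r_2-r_1=k/\bg$, and $\operatorname{Im}s_1=1/2\mu$ then gives
\[
r_1+r_2=\frac{(\bg^2+k^2)(\bg^2+4k^2)}{3\mu\bg(\bg^2+2k^2)} .
\]
Finally $X_{33}-X_{11}=(r_1+r_2)/\mu+\operatorname{Re}(X_{12}-X_{23})=(r_1+r_2)/\mu+1/\bg$, which yields \eqref{eq:D}.

\paragraph{Spatial dephasing.} We have $\Lambda=\frac14\sum_{a,b}w_{ba}(v_b-v_a)^2$. Plancherel's theorem in \eqref{eq:nu}, followed by the time integral, gives
\[
\Lambda=\sum_\alpha\frac{\bg^2}{8\pi}\int dk\int_0^\infty e^{-\bg t}\big\|[V,e^{-itH^\alpha(k)}]\big\|_{\rm HS}^2dt
=\sum_\alpha\frac{\bg}{4\pi}\int\big\langle Y,(\bg^2+\ad^2)^{-1}Y\big\rangle\,dk,
\]
where $\ad=[H^\alpha(k),\,\cdot\,]$ and $Y=\ad V$. For $\alpha=\pi$ we have $\|Y\|^2=8\mu^2$ and $\ad^2Y=4(k^2+\mu^2)Y$, which gives the last term of \eqref{eq:Lambda}.

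For $\alpha=0$ the energies solve $E^3-\xi E+2\mu^3=0$, so that
\[
\prod_{a<b}\big(z+(E_a-E_b)^2\big)=(z+\xi)^2(z+4\xi)-108\mu^6 .
\]
As $Y$ is orthogonal to the kernel of $\ad$, the function $\langle Y,(z+\ad^2)^{-1}Y\rangle$ is a quadratic polynomial divided by this cubic. The quadratic is fixed by the first three terms of the expansion in $1/z$. Direct computation gives
\[
\|Y\|^2=12\mu^2,\qquad\|\ad Y\|^2=36\mu^2\xi,\qquad\|\ad^2Y\|^2=12\mu^2(11\xi^2-18\mu^4).
\]
The quadratic is therefore $12\mu^2[(z+\xi)(z+2\xi)-18\mu^4]$, and $z=\bg^2$ gives the first term of \eqref{eq:Lambda}.

\end{document}
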